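\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ov}{\overline}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\md}{\underline{d}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mgb}{\ov{M}_g}
\newcommand{\Sg}{\mathcal{SG}_g}
\newcommand{\PX}{\ov{P}^{d}_X}
\newcommand{\Pg}{\ov{P}^{d}_g}
\newcommand{\OG}{\ov{\mathcal{OP}}^b_G}
\newcommand{\OH}{\ov{\mathcal{OP}}^b_H}
\newcommand{\Og}{[\ov{\mathcal{OP}}^b_g]}
\newcommand{\hG}{\hat{G}}
\newcommand{\hX}{\hat{X}}

\begin{document}

\title[Orientations as edge-contractions]{Orientations as edge-contractions
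and the strata of compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caporaso and Christ that the
compactified universal Jacobians in degrees $g-1$ and $g$ have graded
stratifications by classes of totally cyclic and of rooted orientations.
We read an orientation of a graph as an edge-contraction of its subdivision.
One argument then handles both degrees, for a fixed curve and over $\Mgb$.
We also correct one clause of the statement, concerning the quotient by the
automorphisms of a curve.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Introduction}
The boundary of $\Mgb$, the moduli space of stable curves of genus $g\geq 2$,
is organized by dual graphs. The curves with a given dual graph form an
irreducible locus, and inclusions among the closures of these loci correspond
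to edge-contractions. Thus $\Mgb$ is stratified by the poset $\Sg$ of stable
graphs. This fact underlies the comparison of algebraic and tropical moduli
spaces in \cite{ACP}.

One wants a similar description of the compactified universal Jacobian
$\psi:\Pg\to\Mgb$ of \cite{Cap}, and of the compactified Jacobian $\PX$ of a
stable curve $X$. For $d=g-1$ the link with orientations goes back to Beauville
\cite{Bea}, and $\PX$ was stratified by totally cyclic orientations in
\cite{CV}. Caporaso and Christ \cite{CC} treated both spaces in degree
$$d=g-1+b,\qquad b=0,1.$$
To a stable graph $G$ they attach a poset $\OG$ of classes of orientations on
its spanning subgraphs, totally cyclic if $b=0$ and rooted if $b=1$. Their
combinatorial result is the following.

\begin{thm}\label{comb}
A contraction of stable graphs $\gamma:G\to H$ induces a quotient of posets
$\ov\gamma_*:\OG\to\OH$.
\end{thm}

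As $G$ varies, the sets $[\OG]=\OG/\Aut(G)$ form a poset $\Og$. Their main
result, \cite[Thm.~1.1.2]{CC}, is the next one, where we have amended
part~(c).

\begin{thm}\label{main}
Let $X$ be a stable curve of genus $g$ with dual graph $G$.
\begin{enumerate}[(a)]
\item There is a commutative diagram, in which $\mu$ is a quotient of posets
and the first two columns lie over $[X]\in\Mgb$ and $G\in\Sg$:
$$\xymatrix{
{\PX}\ar[r]\ar@{->>}[d]^{\sigma_X}&
{\PX/\Aut(X)\ }\ar@{^{(}->}[r]\ar@{->>}[d]^{\sigma'_X}&
{\Pg}\ar[r]^{\psi}\ar@{->>}[d]^{\sigma_g}&
{\Mgb}\ar@{->>}[d]^{\sigma_M}\\
{\OG}\ar[r]&{[\OG]\ }\ar@{^{(}->}[r]&{\Og}\ar[r]^{\mu}&{\Sg}
}$$
\item The maps $\sigma_X$, $\sigma_g$ and $\sigma_M$ are graded stratification
maps.
\item So is the induced map $\PX/\Aut(X)\to\OG/\Aut(X)$. The map $\sigma'_X$
has all the properties of a graded stratification map, except that its fibers,
which have pure dimension, may be reducible. They are all irreducible if and
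only if $\Aut(X)$ and $\Aut(G)$ have the same orbits on $\OG$.
\end{enumerate}
\end{thm}

In \cite{CC} the map $\sigma'_X$ is listed among the graded stratification maps
without qualification. Example~\ref{ex} shows that the qualification is
necessary. The stratification theorems in the body of that paper concern
$\sigma_X$ and $\sigma_g$, and are not affected.

Our proof rests on one observation. Subdivide every edge of $G$ and give degree
$1$ to the new vertices. Orienting an edge then has the same effect on degrees
as contracting one of its halves, and contracting the edge means contracting
both halves. So the two operations that define the order on $\Og$ are a single
operation, that of enlarging a set of half-edges. Geometrically it is the
smoothing of nodes of a curve carrying a line bundle. The rank is, up to a
constant, the first Betti number of the set of half-edges.

The proof in \cite{CC} imports the closure relations in $\PX$ from
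\cite[Prop.~5.1]{Cap}, develops push-forward and pull-back functors for
subgraphs and push-forward for orientations, and combines these to pass to
$\Pg$. We need neither that proposition nor the functorial theory. From
geometry we use only the construction of the spaces and textbook facts on
families of nodal curves.

Ordering divisors by contractions of subdivided graphs is not new. It is used
in \cite{AP} and \cite{MMUV} to describe toroidal stratifications of stacks of
sheaves and line bundles, and in \cite{AAPT}, where $\Pg$ is stratified by
polystable pseudo-divisors. For a fixed curve, \cite{CPS} gives a polyhedral
description through Mumford models. We use no toroidal or polyhedral structure.
An orientation is also extracted from such a contraction in one step of the
proof of \cite[Prop.~3.7.3]{CC}. What we add is to derive the whole theorem
from this correspondence. Sets of half-edges are the fourientations of Backman
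and Hopkins \cite{BH}; the classical graph-theoretic arguments that we adapt
are credited where they occur.

The rest of this section contains definitions. Section~\ref{seccomb} describes
the posets and proves Theorem~\ref{comb}, and Section~\ref{secgeo} proves
Theorem~\ref{main}.

\subsection{Graphs and posets}
A graph $G$ is finite, may have loops and multiple edges, and has vertex set
$V$, edge set $E$ and a weight function $w:V\to\mathbb N$. Each edge consists
of two half-edges. We write $\beta(G)$ for the first Betti number and
$g(G)=\beta(G)+\sum w(v)$ for the genus. Deleting $S\subset E$ gives the
spanning subgraph $G-S$. Contracting $F\subset E$ gives $\gamma:G\to G/F$,
where the weight of a vertex is the genus of the subgraph collapsed to it, so
that $g(G/F)=g(G)$. A contraction may be followed by an isomorphism. For a
divisor $\md\in\mathbb Z^V$ we define $\gamma_*\md$ by summing over the fibers
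of $\gamma$, and we set $(G,\md)/F=(G/F,\gamma_*\md)$.

A connected graph of genus $g$ is {\it stable} if its vertices of weight $0$
have degree at least $3$. The poset $\Sg$ contains one stable graph from each
isomorphism class, and $G\leq H$ if there is a contraction $G\to H$.

An order-preserving map of posets is a {\it quotient} if every pair $x\leq y$
in the target is the image of a pair $x'\leq y'$. A {\it rank} is a function to
$\mathbb N$ that increases by $1$ from $x$ to $y$ whenever $y$ {\it covers}
$x$, that is, whenever $x<y$ with nothing in between.

\begin{defi}
A surjection $\sigma$ from a projective variety to a finite poset is a
{\it graded stratification map} if its fibers $M^y=\sigma^{-1}(y)$ satisfy the
following.
\begin{enumerate}
\item[(S1)] $\ov{M^y}=\bigcup_{x\leq y}M^x$ for every $y$.
\item[(S2)] The function $y\mapsto\dim M^y$ is a rank.
\item[(S3)] Every $M^y$ is irreducible.
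\end{enumerate}
\end{defi}
By (S1), $M^y=\ov{M^y}\ssm\bigcup_{x<y}\ov{M^x}$ is quasi-projective, so this
is equivalent to \cite[Def.~1.4.2]{CC}.

\subsection{Orientations}
From now on $G$ is stable of genus $g$ and $b\in\{0,1\}$ is fixed.
A {\it $b$-orientation} $O_S$ on $G$ consists of a set $S\subset E$, a
direction for each edge of $G-S$ and, if $b=1$, a {\it root} $r\in V$. If $t_v$
edges have target $v$, its divisor is
$$\md^{O_S}=\sum_{v\in V}(w(v)-1+t_v)\,v+b\,r.$$
We call $O_S$, or any directed graph on $V$ (with a root if $b=1$),
{\it admissible} in the following cases.
\begin{itemize}
\item For $b=0$, if it is {\it totally cyclic}: each edge lies on a directed
cycle. Equivalently, a set of vertices entered by no edge is left by no edge.
\item For $b=1$, if it is {\it rooted}: each vertex can be reached from $r$.
Equivalently, a nonempty set of vertices entered by no edge contains $r$.
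\end{itemize}
For the equivalences, consider the set of vertices from which a given vertex
can be reached.

We write $O_S\leq O_T$ if $O_T$ extends $O_S$, with the same root. For a
contraction $\gamma:G\to G/F$, let $\gamma_*O_S$ keep the directions of the
uncontracted edges and have root $\gamma(r)$. It is admissible if $O_S$ is.

\begin{defi}
Two $b$-orientations on $G$ are {\it equivalent} if they have the same set $S$
and the same divisor. Let $\OG$ be the set of classes $\ov O_S$ of admissible
ones, with $\ov O_S\leq\ov O_T$ if $O_S\leq O_T$ for some representatives. Let
$$\Og=\bigsqcup_{G\in\Sg}\OG/\Aut(G),$$
with $[O_S]\leq[O_T]$ if $\ov{\gamma_*O_S}\leq\ov O_T$ for some representatives
and some contraction $\gamma$. The map $\mu:\Og\to\Sg$ records the graph.
\end{defi}

\begin{remark}
We use a root vertex, as in \cite{ABKS}, whereas \cite{CC} uses one bioriented
edge. Given a bioriented edge $e$, take one of its ends as root and direct $e$
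away from it. Conversely, in a rooted orientation, biorient an edge $e$ with
source $r$. Such an edge exists unless $G-S$ is a single vertex, and that case
agrees with \cite[Convention~1.5.3]{CC}. Both procedures preserve divisors and
rootedness, and are compatible with extensions, automorphisms, and contractions
not involving $e$. Hence our posets and maps are those of \cite{CC}.
\end{remark}

\subsection{Types of orientations}
Let $\hG_S$ be obtained from $G$ by inserting a vertex $v_e$ of weight $0$ in
each $e\in S$. These vertices, and the edges adjacent to them, are
{\it exceptional}. The {\it type} of $O_S$ is the pair
$$\tau(O_S)=\Bigl(\hG_S,\ \md^{O_S}+\sum_{e\in S}v_e\Bigr).$$
An element $x\in\OG$ is determined by its type $\tau(x)$. As $G$ is stable, the
graph $\hG_S$ determines $G$ and $S$. So an element $x\in\Og$ has a type
$\tau(x)$ defined up to isomorphism, and is determined by it.

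Given a graph with a divisor $\md$ and a set $Z$ of vertices, let $E(Z)$ be the
set of edges with both ends in $Z$, and put
$$\chi(Z)=\sum_{v\in Z}(\md_v+1-w(v))-|E(Z)|.$$
In $\tau(O_S)$, direct the exceptional edges towards the exceptional vertices.
Then $\md_v+1-w(v)$ is the number of edges with target $v$, increased by one at
the root. Therefore, for $Z\subset V(\hG_S)$,
\begin{equation}\label{chi}
\chi(Z)=|\{\text{edges entering }Z\}|+\epsilon(Z),
\end{equation}
where $\epsilon(Z)=1$ if $b=1$ and $r\in Z$, and $\epsilon(Z)=0$ otherwise.

A subset of $V$ can be entered only by edges of $G-S$. So for $b=0$
admissibility says that $\chi(Z)=0$ implies $\chi(V\ssm Z)=0$ for $Z\subset V$.
For $b=1$ it says that $\chi(Z)>0$ for all nonempty $Z\subset V$. In
particular, {\it admissibility depends only on the type}.

\section{Orientations as edge-contractions}\label{seccomb}
In this section we express both partial orders through contractions of types,
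and deduce their properties.

\subsection{Sets of half-edges}
Let $h$ be a half of $e\in E$, with end $v$. We regard $h$ both as the edge of
$\hG_E$ joining $v_e$ to $v$, and as an {\it arc}, namely $e$ directed so as to
end with $h$. Thus a set $A$ of half-edges is both a set of edges of $\hG_E$
and a directed graph on $V$. If $b=1$, fix a root.

Let $S$ be the set of edges with no half in $A$, and $D$ the set of edges with
both halves in $A$. Each remaining edge is directed by $A$, so we obtain a
$b$-orientation $O(A)$ on $G/D$. The edges of $D$ can be travelled in both
directions, hence $O(A)$ is admissible if and only if $A$ is. We call $A$
{\it simple} if $D=\emptyset$. The simple sets are the $b$-orientations on $G$
with the given root. Finally, set
$$\rho(O_S)=3g-3-|E(G)|+g(G-S).$$

\begin{lemma}\label{key}
Let $A\subset B$ be sets of half-edges of $G$.
\begin{enumerate}[(a)]
\item $\tau(O(B))=\tau(O(A))/(B\ssm A)$, and the edges of $\tau(O(A))$ are the
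half-edges not in $A$.
\item $\rho(O(B))-\rho(O(A))=\beta(B)-\beta(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). It suffices to prove that $\tau(O(A))=\tau(O(\emptyset))/A$. Here
$\tau(O(\emptyset))$ is $\hG_E$ with the divisor
$\sum(w(v)-1)v+\sum v_e+br$. Contracting one half of $e$ undoes its subdivision
and adds $1$ at the target of that arc. Contracting both halves contracts $e$.
If a vertex $u$ of $G/D$ comes from vertices $v_1,\ldots,v_n$ and from $m$
edges of $D$, then these contribute $\sum(w(v_i)-1)+m=w(u)-1$. The result is
$\tau(O(A))$.

(b). The graph $A$ is $G-S$ with the edges of $D$ doubled, so
$\beta(A)=\beta(G-S)+|D|$. Since contraction preserves the genus,
\[
\rho(O(A))=3g-3-|E|+|D|+g(G-S)=3g-3-|E|+\sum w(v)+\beta(A).\qedhere
\]
\end{proof}

\subsection{Order and rank}
A contraction of $\hG_S$ is {\it over $G$} if it contracts only exceptional
edges, and at most one at each exceptional vertex. Its target is then $\hG_T$
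for some $T\subset S$.

\begin{prop}\label{order}
\begin{enumerate}[(a)]
\item In $\OG$, $x\leq y$ if and only if $\tau(y)$ is a contraction of
$\tau(x)$ over $G$.
\item In $\Og$, $x\leq y$ if and only if $\tau(y)$ is isomorphic to a
contraction of $\tau(x)$.
\item Both relations are partial orders, and $\rho$ is a rank for both.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $x$ by any simple set $A$. By Lemma~\ref{key}, the contractions of
$\tau(x)$ are the types $\tau(O(B))$ with $B\supset A$, and those over $G$
correspond to simple $B$.

For simple $B$, the $O(B)$ are the extensions of $O(A)$. This proves (a), and
shows that if $x\leq y$ in $\OG$ then {\it every} representative of $x$ extends
to one of $y$. For arbitrary $B$, the $O(B)$ are the extensions of
$\gamma_*O(A)$, as $\gamma:G\to G/D$ runs through all contractions. Together
with the previous sentence, applied on $G/D$, this proves (b).

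(c). Contractions compose, and nontrivial ones lower the number of edges, so we
have partial orders. Suppose $y$ covers $x$, and represent $y$ by $O(B)$ with
$B\supsetneq A$, where $B$ is simple in the case of $\OG$. Both $A$ and $B$ are
admissible. We add an ear to $A$, as in \cite{Rob}.

The directed graph $B/A$ contains a directed cycle. Indeed, it has an arc, it
is totally cyclic if $b=0$, and it has only one vertex if $b=1$. Let $C$ be the
union of $A$ and the arcs of one such cycle, so that $\beta(C)=\beta(A)+1$.
Then $C$ is admissible. For $b=1$ this holds because $C\supset A$. For $b=0$
the components of $A$ are strongly connected, so the cycle lifts to a directed
cycle of $C$. The class $z$ of $O(C)$ satisfies $x<z\leq y$, hence $z=y$, and
Lemma~\ref{key} gives $\rho(y)=\rho(x)+1$.
\end{proof}

\subsection{Quotients of posets}
\begin{proof}[Proof of Theorem~\ref{comb}]
Let $H=G/F$ and let $\vec F$ be the set of halves of edges of $F$. For simple
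$A$ we have $\gamma_*O(A)=O(A\cup\vec F)$. Its type is obtained from
$\tau(O(A))$ by contracting all edges lying over $F$. So $\ov\gamma_*$ is well
defined on classes, and it clearly preserves the order.

Quotients compose, so we may assume $F=\{e\}$. A comparable pair in $\OH$ is
represented by admissible sets $B\subset B'$ in which $e$ is the only doubled
edge (if $b=1$, lift the root to $G$). We must delete halves of $e$ to obtain
simple admissible sets $A\subset A'$.

If $b=1$, then $B$ contains a spanning tree directed away from the root. This
tree omits a half of $e$; delete that half from $B$ and $B'$.

If $b=0$ we argue as in \cite{BT}. Suppose that $B\ssm\vec F$ contains a
directed path, possibly of length zero, from the source to the target of some
$h\in\vec F$. Delete $h$ from $B$ and $B'$. This does not change reachability,
so both remain totally cyclic. If there is no such path, a directed cycle
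through an arc of $B\ssm\vec F$ cannot use $e$, so $A=B\ssm\vec F$ is totally
cyclic. The same alternative applied to $B'$ gives a simple totally cyclic
$A'\supset B'\ssm\vec F\supset A$.
\end{proof}

\begin{remark}
Both halves of $e$ are deleted only when its ends lie in different components
of $B\ssm\vec F$, that is, when $e$ is a bridge. So a class on $H-T$ lifts to
one on $G-T$ if $b=1$, and on $G-T$ minus its bridges if $b=0$. This is the
more precise statement in \cite[Thm.~2.4.1]{CC}.
\end{remark}

\section{Stratifying the compactified Jacobians}\label{secgeo}
We now show that types index the strata and that their contractions give the
closure relations. The ground field is algebraically closed.

\subsection{Dictionary between line bundles and orientations}
The {\it type} of a nodal curve $Y$ with a line bundle $L$ is its dual graph
with the multidegree of $L$. A set $Z$ of vertices defines a subcurve, and
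$\chi(Z)$ is the Euler characteristic of $L$ on it.

Let $X$ be stable with dual graph $G$, and let $X^\nu_S$ be its normalization
at $S\subset E$. Joining the two branches of each node in $S$ by an
{\it exceptional} $\mathbb P^1$ gives a {\it quasistable} curve $Y=\hX_S$, with
dual graph $\hG_S$ and stable model $X$. The degree $\omega(Z)$ of $\omega_Y$
on $Z$ is nonnegative, and is zero exactly when all vertices of $Z$ are
exceptional.

A line bundle of degree $d=g-1+b$ on $Y$ is {\it balanced} if it has degree $1$
on exceptional components and
$$\chi(Z)\geq b\,\frac{\omega(Z)}{2g-2}\qquad\text{for all }Z\subset V(\hG_S).$$
This is the lower bound in the basic inequality of \cite{Cap}; the upper bound
is the lower bound for the complement of $Z$. The line bundle is {\it strictly
balanced} if, moreover, equality holds only when all edges between $Z$ and its
complement are exceptional. (This term is from \cite{BFMV}; in \cite{CC} it is
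``stably balanced''.)

\begin{lemma}\label{dict}
A line bundle on $\hX_S$ is strictly balanced if and only if its type is
$\tau(O_S)$ for an admissible $O_S$.
\end{lemma}

\begin{proof}
We first show that a balanced multidegree $\md$ comes from a $b$-orientation,
by the usual matching proof of Hakimi's theorem \cite{Hak}. For nonempty
$Z\subset V$ we have $\omega(Z)>0$, hence $\chi(Z)\geq b$. Also
$\chi(V)=d+1-g=b$, since removing an exceptional vertex and its two edges does
not change $\chi$. Choose any root if $b=1$, and put
$t_v=\md_v+1-w(v)-\epsilon(\{v\})$. Then
$$\sum_{v\in Z}t_v\geq|E(Z)|\qquad\text{for all }Z\subset V,$$
with equality for $Z=V$; the edges counted here are those of $G-S$. In
particular $t_v\geq0$. Take $t_v$ copies of each $v$. By Hall's marriage
theorem, the edges of $G-S$ can be matched bijectively with these copies, each
edge with a copy of one of its ends. Directing each edge towards that end gives
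$O_S$ with $\tau(O_S)=(\hG_S,\md)$.

It remains to see that $\tau(O_S)$ is strictly balanced if and only if $O_S$ is
admissible. We use \eqref{chi}.

If $b=0$, it is always balanced. It is strictly balanced when every $Z$ entered
by no edge is left by no edge of $G-S$. No edge starts at an exceptional
vertex, so it suffices to test $Z\subset V$, and the condition is total
cyclicity.

Let $b=1$. If $\tau(O_S)$ is balanced, then $\chi>0$ on nonempty subsets of
$V$, so $O_S$ is rooted. If $O_S$ is rooted, every vertex of $\hG_S$ can be
reached from $r$, so $\chi(Z)\geq1\geq\omega(Z)/(2g-2)$ for all nonempty $Z$.
Equality forces all vertices outside $Z$ to be exceptional, so $\tau(O_S)$ is
strictly balanced.
\end{proof}

\subsection{Compactified Jacobians}
We recall the construction of \cite{Cap}; see \cite[Thm.~A]{BFMV} for a
statement covering all $g\geq2$.

\begin{fact}\label{git}
Fix $n\gg0$. For every balanced pair $(Y,L)$ of genus $g$ and degree $d$, the
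bundle $L\otimes\omega_Y^n$ is very ample and nonspecial. The resulting
embedded curves form an open subscheme $Q$ of a Hilbert scheme. The orbits of
the special linear group on $Q$ are the isomorphism classes of balanced pairs,
and the closed orbits are those of strictly balanced pairs. There is a good
quotient $q:Q\to\Pg$, with $\Pg$ projective, and passing to the stable model
induces $\psi$.
\end{fact}

Let $Q_X\to Q$ be the scheme of isomorphisms between the stable model of $Y$
and $X$. It is finite over $Q$ by \cite[Thm.~1.11]{DM}. Hence its closed orbits
are again those of strictly balanced pairs, and it has a good quotient
$q:Q_X\to\PX$, finite over $\Pg$. This is the compactified Jacobian of $X$: its
points are the strictly balanced pairs $(\hX_S,L)$ up to isomorphism over $X$.
Thus $\PX/\Aut(X)$ maps bijectively onto $\psi^{-1}([X])$. For the comparison
with constructions by torsion-free sheaves see \cite{Pan}, \cite{EP}.

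Recall that a good quotient sends closed invariant sets to closed sets, and
disjoint ones to disjoint sets. Each of its fibers contains exactly one closed
orbit; see \cite[Ch.~3]{New}. Send a point to the type of that orbit. By
Lemma~\ref{dict} this defines surjections
$$\sigma_X:\PX\longrightarrow\OG,\qquad\qquad\sigma_g:\Pg\longrightarrow\Og.$$
We denote their fibers by $P_X^x$ and $P_g^x$.

\subsection{Specialization}
Let $(\Delta,0)$ denote a smooth pointed curve, which we freely replace by an
\'etale neighbourhood of $0$. The following is standard; see
\cite[Ch.~X, XI]{ACG} and \cite[\S1]{DM}.

\begin{fact}\label{smooth}
Let $\mathcal Y\to\Delta$ be a family of nodal curves, $\Gamma$ the dual graph
of $Y_0$, and $F$ the set of nodes of $Y_0$ that are smoothed. The other fibers
have dual graph $\Gamma/F$, and the component given by a vertex of $\Gamma/F$
specializes to the union of the components given by its preimages. Any set $F$
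of nodes of any nodal curve $Y_0$ arises in this way.
\end{fact}

Degrees are constant in flat families. So if a line bundle on $\mathcal Y$ has
type $\tau$ on $Y_0$, it has type $\tau/F$ on the other fibers.

\begin{prop}\label{closure}
The maps $\sigma_X$ and $\sigma_g$ satisfy {\rm(S1)}.
\end{prop}

\begin{proof}
Let $R$ be $Q_X$ or $Q$, and write $P^x$ for $P^x_X$ or $P^x_g$ accordingly.
Let $W\subset R$ be the set of pairs of type $\tau(y)$. It is constructible and
invariant, and $q(W)=P^y$, so $q(\ov W)=\ov{P^y}$. Take $p\in P^x$ and a point
$z$ of the closed orbit over $p$, corresponding to a pair $(Y,L)$. Then
$p\in q(\ov W)$ if and only if $\ov W$ meets the orbit of $z$. So we must prove
$$z\in\ov W\quad\Longleftrightarrow\quad x\leq y.$$

If $z\in\ov W$, there is a map $(\Delta,0)\to(R,z)$ sending $\Delta\ssm\{0\}$
into $W$. Hence $\tau(y)$ is a contraction of $\tau(x)$. If $R=Q_X$ the family
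maps to $X$, and nodes and components specialize compatibly with this map.
Every fiber has a node over each node of $X$, so the contraction is over $G$.
In both cases $x\leq y$ by Proposition~\ref{order}.

Conversely, let $x\leq y$ and write $\tau(y)=\tau(x)/F$ as in that proposition.
Choose a family $\mathcal Y\to\Delta$ with $Y_0=Y$ that smooths exactly the
nodes in $F$. If $R=Q_X$ we need its stable model to be $X\times\Delta$, and we
use a standard isotrivial family (compare \cite[\S7]{BFMV}). In this case
$Y=\hX_S$, and $F$ consists of one half $h$ of each edge of $S\ssm T$, for some
$T\subset S$. For each such edge, normalize $\hX_T\times\Delta$ along the
corresponding node, obtaining two sections. Blow up the point over $0$ of the
section given by $h$, and glue the strict transform of this section to the
other section. The central fiber is now $\hX_S$, and the smoothed nodes are
those in $F$.

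Write $L=\mathcal O_Y(\sum n_ip_i)$ with $p_i$ smooth points of $Y$. Extending
the $p_i$ to sections extends $L$ to $\mathcal Y$, with type $\tau(y)$ away
from $0$. As $L\otimes\omega_Y^n$ is nonspecial, the basis of its sections
defining $z$ extends to the family. We obtain a map $(\Delta,0)\to(R,z)$
sending $\Delta\ssm\{0\}$ into $W$, so $z\in\ov W$.
\end{proof}

\subsection{The strata}
Let $\sigma_M$ send a stable curve to its dual graph. Gluing marked points maps
the smooth irreducible stack
$\mathcal N_G=\prod_{v\in V}\mathcal M_{w(v),\deg v}$ onto
$M_G=\sigma_M^{-1}(G)$, with finite fibers. So $M_G$ is irreducible of
dimension $3g-3-|E|$.

\begin{lemma}\label{strata}
Let $O_S$ be admissible. Then $P_X^{\ov O_S}$ and $P_g^{[O_S]}$ are
irreducible, of dimensions $g(G-S)$ and $\rho(O_S)$ respectively.
\end{lemma}

\begin{proof}
Let $\tau(O_S)=(\hG_S,\md)$. The irreducible variety $\Pic^{\md}(\hX_S)$ maps
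onto $P_X^{\ov O_S}$. A line bundle of multidegree $\md$ is given by its
restriction to $X_S^\nu$ and two gluing constants for each exceptional
component. The automorphisms of $(\mathbb P^1,0,\infty,\mathcal O(1))$ rescale
these two constants independently. So our map has the same fibers as the
restriction map from $\Pic^{\md}(\hX_S)$ onto a component of $\Pic(X_S^\nu)$,
and that component has dimension $g(G-S)$.

The curves $\hX_S$ form a family over $\mathcal N_G$ with labelled components.
The stack of line bundles of multidegree $\md$ on this family is smooth over
$\mathcal N_G$ with irreducible fibers. Hence it is irreducible, and so is its
image $P_g^{[O_S]}$. The fiber of $P_g^{[O_S]}\to M_G$ over any $[X]$ is the
image, under a finite map, of the union of the strata $P_X^{\alpha\ov O_S}$
with $\alpha\in\Aut(G)$. Therefore
$\dim P_g^{[O_S]}=\dim M_G+g(G-S)=\rho(O_S)$.
\end{proof}

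\subsection{The stratifications in degrees $g-1$ and $g$}
\begin{proof}[Proof of Theorem~\ref{main}]
(a). The map $\sigma_X$ is $\Aut(X)$-equivariant, so it induces $\sigma'_X$.
The diagram commutes because every vertical map records the type, or the part
of it that remains defined. The map $\mu$ preserves the order by definition.
Every $G$ carries an admissible $O_S$: the empty one if $b=0$, and a spanning
tree directed away from a root if $b=1$. For a contraction $\gamma:G\to H$, the
pair $[O_S]\leq[\gamma_*O_S]$ lies over $G\leq H$. So $\mu$ is a quotient.

(b). For $\sigma_X$ and $\sigma_g$, combine Proposition~\ref{closure},
Lemma~\ref{strata} and Proposition~\ref{order}(c), noting that on $\OG$ the
function $g(G-S)$ differs from $\rho$ by a constant. For $\sigma_M$,
Fact~\ref{smooth} gives (S1), we have noted (S3), and (S2) holds because a
covering relation in $\Sg$ contracts a single edge.

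(c). Let $K$ be either $\Aut(G)$ or the image of $\Aut(X)$ in it. The order on
$\OG/K$ is given by $Kx\leq Ky$ if $x\leq\alpha y$ for some $\alpha\in K$. Let
$\pi:\PX\to\PX/\Aut(X)$ be the quotient map. The fiber of
$\PX/\Aut(X)\to\OG/K$ over $Ky$ is
$$\bigcup_{\alpha\in K}\pi(P_X^{\alpha y}).$$
As $\pi$ is finite, it commutes with closures and preserves dimensions. So (S1)
follows from (b), and this fiber has pure dimension $\dim P_X^y$. If $x<y$ and
$Ky$ covers $Kx$, then $y$ covers $x$, which gives (S2). Finally, two sets in
the union coincide if their indices lie in the same $\Aut(X)$-orbit, and are
disjoint otherwise. They are irreducible and constructible of the same
dimension, so the fiber has one irreducible component for each $\Aut(X)$-orbit
in $Ky$. The two choices of $K$ give all of (c).
\end{proof}

\begin{example}\label{ex}
Let $X$ be irreducible with two nodes $e_1,e_2$, and suppose its normalization
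has no nontrivial automorphism. Then $\Aut(X)$ is trivial. For both values of
$b$, the poset $\OG$ has one element for each $S\subset\{e_1,e_2\}$. An
automorphism of $G$ exchanges the two loops. So one fiber of $\sigma'_X$ is the
disjoint union of two strata of dimension $g-1$, and (S3) fails for
$\sigma'_X$.
\end{example}

\noindent MSC (2020): 14H10; 14H40; 05C20
\end{document}
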